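\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{numbered}[lemma]{$\!\!$}
\newenvironment{para}[1]{\begin{numbered}\textbf{#1}}{\end{numbered}}

\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\colim}{\operatornamewithlimits{colim}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\culf}{\mathrm{cULF}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\sS}{\mathrm{s}\mathcal{S}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\MI}{\mathbf{MI}}
\newcommand{\eps}{\varepsilon}

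\title[The decomposition space of intervals]{The decomposition space of
M\"obius intervals, by descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
G\'alvez-Carrillo, Kock and Tonks proved that subdivided intervals form a
complete decomposition space $U$, that the space of cULF maps from any small
complete decomposition space to $U$ is nonempty and connected, and that the
M\"obius intervals form a M\"obius decomposition space. We give a short proof,
based on the observation that $U$ is the colimit of all small complete
decomposition spaces along all cULF maps. The exactness properties then follow
from descent for $\infty$-groupoids. Uniqueness follows because a colimit of an
identity functor is a terminal object. This argument shows that the space of
cULF maps to $U$ is contractible, as those authors conjectured.
\end{abstract}

\maketitle
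\setcounter{tocdepth}{1}
\tableofcontents
\setcounter{section}{-1}

\section*{Introduction}

\subsection*{Background and motivation}

The value of the M\"obius function of a poset at $x\leq y$ depends only on the
interval $[x,y]$. In a M\"obius category in the sense of Leroux~\cite{Leroux},
the part of $[x,y]$ is played by Lawvere's category $I(a)$ of factorisations of
an arrow $a$~\cite{Lawvere}. Lawvere and Menni~\cite{LM} assembled the
isomorphism classes of these intervals into a Hopf algebra, whose M\"obius
function induces that of every M\"obius category.

Decomposition spaces~\cite{GKT}, also known as $2$-Segal spaces~\cite{DK}, make
it possible to regard this Hopf algebra as an incidence coalgebra in its own
right. G\'alvez-Carrillo, Kock and Tonks define a large simplicial space $U$
whose $n$-simplices are the intervals subdivided into $n$ parts. Their main
theorem (\cite[\S 7]{GKT}, published in~\cite{GKT3}) consists of four
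statements, in which $X$ is any small complete decomposition space.
\begin{enumerate}
\item[(A)] $U$ is a complete decomposition space.
\item[(B)] The classifying map $X\to U$, $a\mapsto I(a)$, is cULF.
\item[(C)] The space of cULF maps $X\to U$ is connected.
\item[(D)] The M\"obius intervals form a small M\"obius decomposition space
$\MI\subset U$.
\end{enumerate}
They conjecture that the space in (C) is contractible, and that $\MI$ is
terminal among M\"obius decomposition spaces and cULF maps.

Their proof begins by building the face maps of $U$. For this, a factorisation
system is set up on an auxiliary $\infty$-category of `flanked' presheaves, and
is transported across an adjunction to the $\infty$-category of intervals.
Statements (A), (B) and (C) then receive separate proofs. Statement (D) rests on
an equivalence between split simplicial spaces and semi-simplicial spaces.

We start instead from the formula
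$$
U=\colim_{X} X ,
$$
where $X$ runs through the small complete decomposition spaces and cULF maps,
and the colimit is taken in simplicial spaces. The simplicial structure and the
classifying maps, with all their coherences, come with the colimit. Statement
(B) is an instance of descent, and (A) follows from (B). One lemma about $I(a)$
identifies the simplices of the colimit with the subdivided intervals. It also
shows that the colimit is unchanged when $U$ itself is added to the diagram.
Then $U$ is the colimit of an identity functor, hence terminal, which gives (C)
and the conjecture together. For (D) we use the ordinary skeletal filtration.

No result from the theory of decomposition spaces is assumed. The outside inputs
are three general facts from~\cite{HTT}, stated in~\ref{facts}, and some
classical simplicial homotopy theory.

\subsection*{Related work}

The formula for $I(a)$ and the fact that it defines a coreflection are due to
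G\'alvez-Carrillo, Kock and Tonks~\cite[\S 7.3]{GKT}; Section~\ref{sec:int} only
supplies a direct proof. Hackney and Kock~\cite{HK} extended the factorisation
system of~\cite{GKT} to all simplicial spaces, and proved that decomposition
spaces and cULF maps form locally an $\infty$-topos.

The closest later work is that of Forero~\cite{Forero}, who proved the conjecture
for locally discrete $1$-truncated decomposition spaces, by a $2$-categorical
argument in a strict local model of $U$. We know of no earlier proof in general.
Forero also remarks that the Lawvere--Menni coalgebra can be viewed as the
colimit of the incidence coalgebras of all intervals, which is a numerical
counterpart of our formula.

Descent for spaces goes back to Puppe~\cite{Puppe}. The idea of obtaining a
classifying object from descent is borrowed from the construction of object
classifiers by Rezk and Lurie~\cite[\S 6.1.6]{HTT}, and the argument about
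identity functors is classical~\cite[X.1]{MacLane}. In (D), the reduction to the
finiteness of automorphism spaces is that of~\cite[\S 7.6]{GKT}.
Eilenberg--Zilber decompositions for simplicial spaces with monic degeneracy maps
occur in~\cite[\S 3]{GKT} and in~\cite{HKS}.

\subsection*{Summary by section}

Section~\ref{sec:prelim} recalls the definitions and notes that the axioms are
local for cULF maps. Section~\ref{sec:int} contains the lemma on intervals. In
Section~\ref{sec:U} we form the colimit $U^\CC$ of any class $\CC$ of complete
decomposition spaces closed under taking intervals, compute its simplices, and
prove:

\medskip\noindent
\textbf{Theorem~\ref{thm:decomp}.} \emph{$U^\CC$ is a complete decomposition
space, and the classifying maps $X\to U^\CC$ are cULF.}

\medskip\noindent
Section~\ref{sec:univ} establishes the universal property:

\medskip\noindent
\textbf{Theorem~\ref{thm:univ}.} \emph{If all intervals of a complete
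decomposition space $X$ belong to $\CC$, then the space of cULF maps
$X\to U^\CC$ is contractible.}

\medskip\noindent
For the class of all small complete decomposition spaces, these two theorems give
(A), (B) and (C). In Section~\ref{sec:mob} we pass to the M\"obius ones and
obtain (D):

\medskip\noindent
\textbf{Theorem~\ref{thm:mob}.} \emph{$\MI$ is a small M\"obius decomposition
space. It is terminal among M\"obius decomposition spaces and cULF maps.}

\medskip\noindent
The Appendix checks that our $U$, $\MI$ and classifying maps are those
of~\cite{GKT}. It is the only place where flanked presheaves occur, and the three
theorems do not depend on it.

\section{Preliminaries}\label{sec:prelim}

\begin{para}{Spaces.}
We fix two universes, called small and large. A \emph{space} is an
$\infty$-groupoid which is at most large. Spaces form a very large
$\infty$-category $\Sp$, and we put $\sS=\Fun(\Delta\op,\Sp)$. All limits,
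colimits and fibres are meant in the $\infty$-categorical sense. A square of
spaces is a pullback if and only if it induces equivalences on the fibres of two
parallel sides. A monomorphism is an inclusion of connected components.
\end{para}

\begin{para}{Three general facts.}\label{facts}
Let $\CC$ be an $\infty$-category which is at most large.

\emph{Elements}~\cite[3.3.4.6]{HTT}. The colimit of $P:\CC\to\Sp$ is the
classifying space of the $\infty$-category of pairs $(c,x)$ with $x\in Pc$.

\emph{Descent}~\cite[6.1.3.9 and 6.1.3.14]{HTT}. Let $P\Rightarrow Q$ be a
transformation of functors $\CC\to\Sp$ whose naturality squares are pullbacks.
Then for each $c$ the following square is a pullback:
$$
\xymatrix@R=16pt{Pc\ar[r]\ar[d]&\colim P\ar[d]\\ Qc\ar[r]&\colim Q .}
$$

\emph{Coreflections}~\cite[dual of 5.2.7.4]{HTT}. Let $I$ be an endofunctor of
$\CC$, and let $\eps:I\Rightarrow\Id$ be such that $I(\eps_c)$ and $\eps_{Ic}$
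are equivalences for all $c$. Then $I$ is right adjoint to the inclusion of its
essential image, with counit $\eps$.
\end{para}

\begin{para}{Decomposition spaces.}
We use the terminology of~\cite{GKT}. A map in $\Delta$ is \emph{generic} (or
active) if it preserves both end-points, and \emph{free} (or inert) if it is the
inclusion of a block of consecutive elements. The pushout of a generic map along
a free map exists, and extends the generic map by identities on either side of
the block. A \emph{decomposition space} is a simplicial space taking these
pushouts to pullbacks. It is \emph{complete} if $s_0:X_0\to X_1$ is a
monomorphism. A simplicial map is \emph{cULF} if its naturality squares at
generic maps are pullbacks. We write $\Map^{\culf}(Y,X)\subset\Map(Y,X)$ for the
union of the components of cULF maps.

The unique generic map $[1]\to[n]$ assigns to an $n$-simplex its \emph{long
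edge}, and $(X_n)_a$ denotes the fibre of this map $X_n\to X_1$ over $a$. The
edges $(i,i+1)$ of a simplex are called \emph{principal}.

In a complete decomposition space, $s_i:X_n\to X_{n+1}$ is the pullback of
$s_0:X_0\to X_1$ along the principal edge $(i,i+1)$. So all degeneracy maps are
monomorphisms, and a simplex is nondegenerate exactly when all its principal
edges are. We write $\vec X_n\subset X_n$ for the space of nondegenerate
simplices.
\end{para}

\begin{para}{The M\"obius condition.}
A space is \emph{locally finite} if each component has finite homotopy groups,
almost all trivial. It is \emph{finite} if moreover it has finitely many
components. A complete decomposition space $X$ is \emph{M\"obius} if
\begin{enumerate}
\item[(M1)] $X_1$ is locally finite;
\item[(M2)] for each edge $a$, the space $(X_2)_a$ is finite;
\item[(M3)] for each edge $a$, the space $(\vec X_r)_a$ is empty for $r\gg0$.
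\end{enumerate}
In~\cite{GKT} the fibres of $s_0$ are also required to be finite, which holds by
completeness.
\end{para}

\begin{lemma}\label{lem:local}
Let $f_j:Y^j\to X$ be cULF maps of simplicial spaces. Consider any one of the
properties: being a decomposition space; being a complete decomposition space;
being a complete decomposition space satisfying \textup{(M2)} and \textup{(M3)}.
If $X$ has the property, then so does each $Y^j$. The converse holds if in each
degree the $f_j$ are jointly surjective on components.
\end{lemma}

\begin{proof}
Each axiom is a condition on fibres of generic maps, imposed at one simplex at a
time. Indeed, let $[m']\to[n']$ be the pushout of a generic map $[m]\to[n]$ along
a free map $h:[m]\to[m']$. The corresponding square is a pullback if and only if,
at each $x\in X_{m'}$, the map of fibres $(X_{n'})_x\to(X_n)_{h^*x}$ is an
equivalence. Completeness says that at each edge $a$ the fibre $(X_0)_a$ is empty
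or contractible. Conditions (M2) and (M3) concern $(X_2)_a$ and the complement in
$(X_r)_a$ of the images of the degeneracy maps $(X_{r-1})_a\to(X_r)_a$.

A cULF map $f$ induces equivalences on all these fibres, compatibly with the maps
between them. So each condition holds at a simplex $y$ if and only if it holds at
$fy$.
\end{proof}

\section{Intervals and wide simplices}\label{sec:int}

\begin{para}{The interval of an edge.}\label{def:I}
Let $T:\Delta\to\Delta$ adjoin a new bottom and a new top element, so that
$T[k]=[k+2]$. It takes all maps to generic maps, and the inclusion
$\iota:[k]\to T[k]$ is free and natural in $[k]$. We regard each $\Delta[n]$ as
an object under $\Delta[1]$ by means of its long edge. For an edge
$a:\Delta[1]\to X$ of a simplicial space, define a simplicial space
$I(a)=I(X,a)$ by
$$
I(a)_k=\Map_{\Delta[1]/}\big(\Delta[k+2],X\big)=(X_{k+2})_a ,
$$
with simplicial operators acting through $T$. Restriction along $\iota$ gives a
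map $\eps:I(a)\to X$, natural in $(X,a)$.

For $\Delta[n]$ with its long edge, $\eps$ is an isomorphism, since a map
$[k]\to[n]$ extends uniquely to a generic map $T[k]\to[n]$. Hence a simplex
$\sigma:\Delta[n]\to X$ with long edge $a$ has a canonical lift
$$
\tilde\sigma=I(\sigma)\circ\eps^{-1}:\Delta[n]\longrightarrow I(a).
$$
In this way $(X,\sigma)\mapsto(I(a),\tilde\sigma)$ is an endofunctor $I$ of
$\sS_{\Delta[n]/}$, with a natural transformation $\eps:I\Rightarrow\Id$. By
functoriality, the long edge of $\tilde\sigma$ is $\tilde a$.
\end{para}

\begin{para}{Wide simplices.}\label{def:wide}
A simplex of $X$ with long edge $a$ is \emph{wide} if $\eps:I(a)\to X$ is an
equivalence. An \emph{interval} is a complete decomposition space equipped with a
wide edge. An \emph{$n$-subdivided interval} is a complete decomposition space
equipped with a wide $n$-simplex.
\end{para}

\begin{lemma}\label{lem:I}
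Let $X$ be a decomposition space.
\begin{enumerate}
\item A cULF map $f:Y\to X$ induces an equivalence $I(b)\to I(fb)$ for each edge
$b$ of $Y$.
\item For each edge $a$ of $X$, the map $\eps:I(a)\to X$ is cULF.
\item For each simplex $\sigma$ of $X$, the lift $\tilde\sigma$ is wide.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) In degree $k$, this is the cULF condition at $[1]\to[k+2]$.

(2) Factor $\eps$ as $I(a)\to T^*X\to X$. The first map is a pullback of the map
of constant simplicial spaces $a:1\to X_1$, so all its naturality squares are
pullbacks. The second is cULF because, for $g$ generic, $Tg$ is the pushout of
$g$ along the free map $\iota$.

(3) Let $a$ be the long edge of $\sigma$, and put $A=I(a)$. There are two maps
$$
I(\eps_X),\ \eps_A:\ I(A,\tilde a)\longrightarrow A .
$$
The first is an equivalence by (1) and (2), and we must show that the second is
one too. It is enough to find a common section in each degree $k$. We take
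$$
\Map_{\Delta[1]/}(\Delta[k+2],X)\longrightarrow\Map_{\Delta[1]/}(\Delta[k+2],A),
\qquad \tau\longmapsto\tilde\tau .
$$
The map $I(\eps_X)$ sends $\tilde\tau$ to $\eps_X\circ\tilde\tau\simeq\tau$. The
map $\eps_A$ evaluates $\tilde\tau=I(\tau)\circ\eps^{-1}$ at the $k$-simplex
$\iota$ of $\Delta[k+2]$. Since $\eps^{-1}(\iota)$ is the identity map of
$\Delta[k+2]$, the result is $\tau\circ\id=\tau$. Both identifications are
natural in $\tau$.
\end{proof}

In particular, if $X$ is a complete decomposition space, then $(I(a),\tilde a)$
is an interval, by Lemma~\ref{lem:local}. We call these the \emph{intervals of
$X$}.

\section{The decomposition space of intervals as a colimit}\label{sec:U}

\begin{para}{Set-up.}\label{setup}
A \emph{closed class} is a class $\CC$ of complete decomposition spaces which is
closed under equivalences, contains the intervals of each of its members, and has
at most a large set of equivalence classes. We regard $\CC$ as an
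$\infty$-category with mapping spaces $\Map^{\culf}$, and put
$$
U^\CC=\colim\big(\CC\longrightarrow\sS\big).
$$
The components $\lambda_X:X\to U^\CC$ of the colimit cocone are the
\emph{classifying maps}. When $\CC$ consists of all small complete decomposition
spaces, we write simply $U$.

Let $\EE_n$ be the $\infty$-category of pairs $(X,\sigma)$ with $X\in\CC$ and
$\sigma\in X_n$; its morphisms are the cULF maps under $\Delta[n]$. Let
$\WW_n\subset\EE_n$ be the full subcategory of $n$-subdivided intervals.
\end{para}

\begin{prop}\label{prop:simplices}
The functor $I$ is right adjoint to the inclusion $\WW_n\subset\EE_n$. Moreover
$\WW_n$ is an $\infty$-groupoid, and $(A,\sigma)\mapsto\lambda_A\sigma$ is an
equivalence
$$
\WW_n\stackrel{\sim}{\longrightarrow}U^\CC_n .
$$
\end{prop}

\begin{proof}
By Lemma~\ref{lem:I}, $I$ and $\eps$ restrict to $\EE_n$, and $I$ inverts every
morphism and takes values in $\WW_n$. By definition, $\eps$ is invertible on
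$\WW_n$. The criterion for coreflections in~\ref{facts} gives the adjunction. On
$\WW_n$ the functor $I$ is equivalent to the identity, so every morphism of
$\WW_n$ is invertible. Finally, $U^\CC_n=\colim_X X_n$ is the classifying space
of $\EE_n$, and adjoint functors induce equivalences of classifying spaces.
\end{proof}

Under this equivalence, $\lambda_X$ sends a simplex $\sigma$ with long edge $a$
to the subdivided interval $(I(a),\tilde\sigma)$, since $\eps$ connects the two
in $\EE_n$.

\begin{theorem}\label{thm:decomp}
$U^\CC$ is a complete decomposition space, and the classifying map
$\lambda_X:X\to U^\CC$ is cULF for every $X\in\CC$.
\end{theorem}

\begin{proof}
Let $g:[m]\to[n]$ be generic. The maps $g^*:X_n\to X_m$ are natural in $X\in\CC$,
and the naturality squares are pullbacks because the morphisms of $\CC$ are cULF.
By descent, each square
$$
\xymatrix@R=18pt{X_n\ar[r]\ar[d]_{g^*}&U^\CC_n\ar[d]^{g^*}\\ X_m\ar[r]&U^\CC_m}
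$$
is a pullback. So the $\lambda_X$ are cULF. They form a colimit cocone, and are
therefore jointly surjective on components in each degree. Now apply
Lemma~\ref{lem:local}.
\end{proof}

\section{The universal property}\label{sec:univ}

\begin{lemma}\label{lem:terminal}
If $U^\CC$ belongs to $\CC$, then it is a terminal object of $\CC$.
\end{lemma}

\begin{proof}
Put $V=U^\CC$, and let $K:\CC\to\CC$ be the constant functor at $V$. By
Theorem~\ref{thm:decomp} the colimit cocone lies in $\CC$, so it is a natural
transformation $\lambda:\Id\Rightarrow K$. Its horizontal composite with itself
is a commutative square in $\Fun(\CC,\CC)$,
$$
\xymatrix@R=18pt{\Id\ar[r]^{\lambda}\ar[d]_{\lambda}&K\ar[d]^{\lambda K}\\
K\ar[r]_{K\lambda}&K .}
$$
Here $K\lambda$ is the identity, and $\lambda K$ is the constant transformation
at $\lambda_V$. Thus $\lambda_V\circ\lambda\simeq\lambda$ as cocones, and the
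universal property of the colimit in $\sS$ gives $\lambda_V\simeq\id_V$.

Now let $X\in\CC$. By naturality of $\lambda$, the self-map
$f\mapsto\lambda_V\circ f$ of the space $\Map_\CC(X,V)$ is homotopic to the
constant map $f\mapsto K(f)\circ\lambda_X=\lambda_X$. It is also homotopic to the
identity. Hence this space is contractible.
\end{proof}

The lemma does not apply directly to $U$, which is not small. We get around this
by enlarging the class.

\begin{theorem}\label{thm:univ}
Let $\CC$ be a closed class, and let $X$ be a complete decomposition space all of
whose intervals belong to $\CC$. Then $\Map^{\culf}(X,U^\CC)$ is contractible. In
particular, $\Map^{\culf}(X,U)$ is contractible for every small complete
decomposition space $X$.
\end{theorem}

\begin{proof}
Every edge of $U^\CC$ is equivalent to $\lambda_Yb$ for some edge $b$ of some
$Y\in\CC$, and $I(\lambda_Yb)\simeq I(b)$ by Lemma~\ref{lem:I}(1). So the
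intervals of $U^\CC$ belong to $\CC$. Adjoining $X$ and $U^\CC$ to $\CC$, and
closing under equivalences, therefore gives a closed class $\CC'$ all of whose
members have their intervals in $\CC$.

A member of $\CC'$ with a wide simplex is equivalent to one of its own intervals,
and so belongs to $\CC$. The two classes thus have the same $\WW_n$ for all $n$.
By Proposition~\ref{prop:simplices}, the canonical map $U^\CC\to U^{\CC'}$ is an
equivalence. Hence $U^{\CC'}$ belongs to $\CC'$, where it is terminal by
Lemma~\ref{lem:terminal}.
\end{proof}

\begin{para}{Remark.}
Completeness was only carried along in Sections~\ref{sec:int}--\ref{sec:univ}.
The statements and proofs there remain valid if the word `complete' is deleted
throughout.
\end{para}

\section{M\"obius intervals}\label{sec:mob}

\begin{para}{Finite spaces.}\label{finite}
Given a map $E\to B$ with $B$ finite, the long exact homotopy sequence shows that
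$E$ is finite if and only if all fibres are. It follows that finite spaces are
closed under pullbacks, hence under finite limits.

If $F$ and $G$ are finite, then so is $\Map(F,G)$. To see this, represent $F$ by
a minimal Kan complex. Its vertices correspond to its components, and for
$n\geq1$ its $n$-simplices with a given boundary, if there are any, correspond to
the elements of a group $\pi_n(F,x)$. By induction it has finitely many simplices
in each degree. Choose $d$ such that $G$ is $d$-truncated. Then
$\Map(F,G)\simeq\Map(\operatorname{sk}_{d+1}F,G)$, which is a finite limit of
copies of $G$.
\end{para}

\begin{lemma}\label{lem:Ifinite}
If $X$ is a M\"obius decomposition space, then each $I(a)$ is finite in every
degree, and is M\"obius.
\end{lemma}

\begin{proof}
For $n\geq1$, the map $d_1:X_{n+1}\to X_n$ is a pullback of $d_1:X_2\to X_1$, so
it has finite fibres by (M2). By induction, all the spaces $I(a)_k=(X_{k+2})_a$
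are finite. In particular $I(a)$ satisfies (M1). It inherits the other conditions
along the cULF map $\eps$, by Lemma~\ref{lem:local}.
\end{proof}

\begin{para}{The decomposition space $\MI$.}
By the lemma, the small M\"obius decomposition spaces form a closed class $\MM$.
We put $\MI=U^\MM$. A \emph{M\"obius interval} is an interval which is M\"obius
as a decomposition space. By Proposition~\ref{prop:simplices}, the canonical map
$\MI\to U$ identifies $\MI_n$ with the union of those components of $U_n$ which
consist of subdivided M\"obius intervals.
\end{para}

\begin{prop}\label{prop:end}
If $(A,a)$ is a M\"obius interval, then $\Map_{\sS}(A,A)$ is finite.
\end{prop}

\begin{proof}
Since $A\simeq I(a)$, each $A_n$ is finite. Let $A^{(n)}\subset A$ be the
preimage of the $n$-skeleton of the simplicial set $[k]\mapsto\pi_0A_k$, with
$A^{(-1)}=\varnothing$. The Eilenberg--Zilber lemma~\cite[II.3]{GZ} says that
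each simplex of a simplicial set is uniquely of the form $s^*x$, with $s$ a
surjection and $x$ nondegenerate. As the degeneracy maps of $A$ are inclusions of
components, this gives
$$
A^{(n)}_k\ \simeq\ A^{(n-1)}_k+\sum_{[k]\twoheadrightarrow[n]}\vec A_n .
$$
The surjections $[k]\twoheadrightarrow[n]$ are the $k$-simplices of $\Delta[n]$
outside $\partial\Delta[n]$. Hence the square
$$
\xymatrix@R=18pt{\vec A_n\times\partial\Delta[n]\ar[r]\ar[d]&A^{(n-1)}\ar[d]\\
\vec A_n\times\Delta[n]\ar[r]&A^{(n)}}
$$
is a pushout, as it is one in each degree.

For $L=\Delta[n]$ or $\partial\Delta[n]$, the space $\Map(L,A)$ is a finite limit
of spaces $A_k$. So $\Map(\vec A_n\times L,A)\simeq\Map(\vec A_n,\Map(L,A))$ is
finite, by~\ref{finite}. Mapping the pushout into $A$, we see by induction that
$\Map(A^{(n)},A)$ is finite for every $n$.

By (M3), choose $\ell$ such that $(\vec A_r)_a$ is empty for $r>\ell$. Degeneracy
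maps preserve long edges, so every simplex with long edge $a$ lies in
$A^{(\ell)}$. Since $a$ is wide, every simplex of $A$ is a face of such a
simplex. Therefore $A=A^{(\ell)}$.
\end{proof}

\begin{theorem}\label{thm:mob}
$\MI$ is a small M\"obius decomposition space. It is terminal in the
$\infty$-category of M\"obius decomposition spaces and cULF maps.
\end{theorem}

\begin{proof}
Simplicial spaces which are finite in every degree form an essentially small
$\infty$-category. So each $\MI_n$ is small, by Proposition~\ref{prop:simplices}
and Lemma~\ref{lem:Ifinite}. By Theorem~\ref{thm:decomp}, $\MI$ is a complete
decomposition space, and it satisfies (M2) and (M3) by Lemma~\ref{lem:local}
applied to the classifying maps.

The loop space of $\MI_1\simeq\WW_1$ at $(A,a)$ is the space of automorphisms of
$A$ under $\Delta[1]$. This is a union of components of a fibre of the evaluation
map $\Map(A,A)\to A_1$, and is finite by Proposition~\ref{prop:end}. This proves
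(M1). Terminality follows from Theorem~\ref{thm:univ} and
Lemma~\ref{lem:Ifinite}.
\end{proof}

\begin{para}{The universal M\"obius function.}
The M\"obius function of a M\"obius decomposition space $X$ is
$\mu_X(a)=\sum_r(-1)^r\,|(\vec X_r)_a|$, where the bars denote homotopy
cardinality~\cite[\S 4.2]{GKT}. We saw in Lemma~\ref{lem:local} that cULF maps
preserve the spaces $(\vec X_r)_a$. Hence $\mu_X(a)=\mu_{\MI}(I(a))$ for every
M\"obius $X$ and every edge $a$.
\end{para}

\appendix
\section{Comparison with the original constructions}

\begin{para}{Algebraic intervals.}\label{original}
We recall the definitions of~\cite[\S\S 7.2--7.5]{GKT}. Let $\Xi\subset\Delta$
consist of the objects $[m]$ with $m\geq1$ and the generic maps, and regard $T$
as a functor $\Delta\to\Xi$. (In~\cite{GKT}, the object $[m]$ of $\Xi$ is called
$[m-2]$, and $T$ is called $i$.) A presheaf $F$ of small spaces on $\Xi$ is
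\emph{flanked} if for $m\geq1$ the squares
$$
\xymatrix{F_{m+1}\ar[r]^{s_0}\ar[d]_{d_m}\ar@{}[dr]|{(L_m)}&F_{m+2}\ar[d]^{d_{m+1}}\\
F_m\ar[r]_{s_0}&F_{m+1}}
\qquad\qquad
\xymatrix{F_{m+1}\ar[r]^{s_{m+1}}\ar[d]_{d_1}\ar@{}[dr]|{(R_m)}&F_{m+2}\ar[d]^{d_1}\\
F_m\ar[r]_{s_m}&F_{m+1}}
$$
are pullbacks. It is an \emph{algebraic interval} if in addition $F_1$ is
contractible, all degeneracy maps are monomorphisms, and $T^*F$ is a
decomposition space. The maps called wide in~\cite{GKT} are those equivalent to
the image under $T^*$ of a map of algebraic intervals. Let us call them
\emph{algebraically wide}.

The simplicial space $U$ is specified in~\cite{GKT} by its $\infty$-category of
elements over $\Delta$. The objects are the algebraically wide maps
$\Delta[n]\to A$. The morphisms are the commutative squares formed with a map
$\Delta[m]\to\Delta[n]$ and a cULF map between the targets. The classifying map
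of $X$ is a functor over $\Delta$ from $\Delta_{/X}$ to this $\infty$-category.
It is the restriction of a coreflection, sends $\sigma$ to $\tilde\sigma$, and
has the maps $\eps:\tilde\sigma\to\sigma$ as its natural counit.
\end{para}

\begin{lemma}\label{lem:compare}
A simplex of a small complete decomposition space is wide if and only if it is
algebraically wide.
\end{lemma}

\begin{proof}
For an edge $a$ of a small complete decomposition space $X$, put
$F^X_m=(X_m)_a$. Then $F^X_1$ is contractible, the degeneracy maps are
monomorphisms, and $T^*F^X=I(a)$ is a decomposition space. Consider $(L_m)$ with
$X$ in place of $F$, and paste on its right the generic-free pullback whose rows
are $d_0$. The composite rows are identities, so $(L_m)$ is a pullback. The same
holds for $(R_m)$, using top face maps. Taking fibres over $a$, we see that $F^X$
is an algebraic interval. Now a wide simplex $\sigma:\Delta[n]\to X$ with long
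edge $a$ is equivalent, via $\eps$, to $I(\sigma)=T^*(F^{\Delta[n]}\to F^X)$. So
it is algebraically wide.

Conversely, let $F$ be an algebraic interval and put $A=T^*F$. We claim that the
distinguished edge $a$ of $A$, given by $s_2s_0:F_1\to F_3=A_1$, is wide. For
$m\geq1$ consider
$$
\xymatrix@R=18pt{F_m\ar[r]^-{s_0}\ar[d]&F_{m+1}\ar[r]^-{s_{m+1}}\ar[d]&F_{m+2}\ar[d]\\
F_1\ar[r]_{s_0}&F_2\ar[r]_{s_2}&F_3 ,}
$$
where the vertical maps retain the vertices $\{0,m\}$, $\{0,1,m+1\}$ and
$\{0,1,m+1,m+2\}$. The left square is a vertical composite of squares $(L_j)$, so
it is a pullback. The right square, with $(R_1)$ pasted below it, is a vertical
composite of squares $(R_j)$, so it is a pullback too. The right-hand vertical
map is the long-edge map $A_m\to A_1$. Taking $m=k+2$, we obtain an equivalence
$$
s_{k+3}s_0:\ A_k=F_{k+2}\stackrel{\sim}{\longrightarrow}(A_{k+2})_a=I(a)_k .
$$
It is a section of $\eps$, which deletes the vertices $1$ and $k+3$ in $F_{k+4}$.
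This proves the claim.

Finally, let $\sigma=T^*(G\to F)$ for a map of algebraic intervals with
$T^*G\simeq\Delta[n]$. The interval of an edge $(i,j)$ of $\Delta[n]$ is the face
spanned by $i,\dots,j$. So the distinguished edge of $T^*G$, being wide, is the
long edge. It is sent by $\sigma$ to $a$, and hence $\sigma$ is wide.
\end{proof}

\begin{prop}
The simplicial space $U$ of~\ref{setup}, its subobject $\MI$, and the maps
$\lambda_X$ are equivalent to their namesakes in~\cite{GKT}.
\end{prop}

\begin{proof}
Let $\CC$ be the class of all small complete decomposition spaces. Let $\EE$ be
the comma $\infty$-category of the functors $\Delta\to\sS\leftarrow\CC$, whose
fibre over $[n]\in\Delta$ is $\EE_n$. By Lemma~\ref{lem:compare}, the
$\infty$-category described in~\ref{original} is the full subcategory
$\WW\subset\EE$ of wide simplices. Composition with the cocone $\lambda$ is a
functor $\Lambda:\EE\to\Delta_{/U}$ over $\Delta$. We show that its restriction
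to $\WW$ is an equivalence.

It is essentially surjective by Proposition~\ref{prop:simplices}. For
$\sigma\in\WW_m$ and $\tau\in\WW_n$, the same proposition computes the space of
morphisms $\sigma\to\tau$ over $\alpha:[m]\to[n]$ as
$$
\Map_{\EE_m}(\sigma,\tau\alpha)\simeq\Map_{\WW_m}(\sigma,\widetilde{\tau\alpha})
\simeq\Map_{U_m}(\Lambda\sigma,\alpha^*\Lambda\tau).
$$
The composite is induced by $\Lambda$, and its target is the space of morphisms
$\Lambda\sigma\to\Lambda\tau$ over $\alpha$. So $\WW\simeq\Delta_{/U}$. Under
this equivalence $\MI$ consists of the subdivided M\"obius intervals, which is
its definition in~\cite[\S 7.6]{GKT}.

Let $c:\Delta_{/X}\to\WW$ be the classifying map of~\cite{GKT}. The counit $\eps$
is a natural transformation over $\Delta$ from $c$ to the functor
$\Delta_{/X}\to\EE$, $\sigma\mapsto(X,\sigma)$. It is inverted by $\Lambda$,
since the fibres of $\Delta_{/U}\to\Delta$ are $\infty$-groupoids. Therefore
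$\Lambda\circ c$ is equivalent to the functor induced by $\lambda_X$.
\end{proof}

\end{document}
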